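\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the existence of pullback attractors\\ for stochastic Young differential delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cong, Duc and Hong proved that a stochastic Young differential delay equation with a stable linear part has a random pullback attractor when the Lipschitz constants of the other coefficients are small. We give a short proof of this theorem, based on subtracting the Young integral from the solution and on a single estimate over a bounded time interval. The condition on the drift is unchanged. The $\nu$-H\"older seminorm of the noise needs only a moment of order $1/\nu<2$, and the attractor consists of $\nu$-H\"older functions.
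\end{abstract}

\section{Introduction}

Our subject is the delay system
\begin{equation}\label{SDDE}
dy(t)=[Ay(t)+f(y_t)]\,dt+g(y_t)\,dZ(t),\qquad y_0=\eta\in S:=\cC^{0,\beta_0}([-r,0],\R^d).
\end{equation}
Here $r>0$ is the delay, the segment $y_t=y(t+\cdot)$ is an element of $\cC_r:=\cC([-r,0],\R^d)$, and the coefficients are $A\in\R^{d\times d}$, $f:\cC_r\to\R^d$ and $g:\cC_r\to\R^{d\times m}$. The noise $Z$ has stationary ergodic increments and paths in $\cC^{0,\nu}$. We fix $\frac12<\nu\le1$ and $1-\nu<\beta_0<\nu$, so that the integral against $Z$ is a pathwise Young integral. H\"older spaces and Young integrals are reviewed in the Appendix. The hypotheses on the coefficients are those of \cite{CDH}:
\begin{itemize}
\item ${\bf H_1}$: the spectrum of $A$ lies in the open left half-plane. We fix $C_A\ge1$ and $\lambda>0$ such that $\|e^{At}\|\le C_Ae^{-\lambda t}$ for $t\ge0$.
\item ${\bf H_2}$: $f$ is Lipschitz for the supremum norm, with constant $C_f$.
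\item ${\bf H_3}$: $g$ has a Fr\'echet derivative which is bounded by $C_g$ and is Lipschitz on bounded sets.
\end{itemize}

For equations without delay, random attractors were constructed in \cite{GMS} and \cite{DH19}, among other papers. Well-posedness and the cocycle property for \eqref{SDDE} are treated in \cite{DH18} and \cite{DSS}. Cong, Duc and Hong \cite[Theorem 4.5]{CDH} then proved that \eqref{SDDE} has a random pullback attractor if $C_AC_f<\lambda e^{-\lambda r}$ and $C_g$ is small. They bound the growth of solutions along greedy stopping times, and estimate the Young convolution with $e^{At}$ to get inequalities for the supremum and H\"older norms which involve all earlier delay intervals. A discrete Gronwall lemma turns these into a random series, which is then shown to be tempered. Later work on delay equations with rough noise includes the stability results of \cite{GR} and the attractors of \cite{ZZH}, where the diffusion coefficient is bounded and has no delay.

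The purpose of this paper is to give a much shorter proof of the theorem of Cong, Duc and Hong, stated below as Theorem~\ref{main}. We derive it from one deterministic inequality: for suitable constants $T,\kappa,M$ and every driving path $x$,
\begin{equation}\label{key}
\|y_t\|_\nu\le\exp\Big\{-1+\kappa\big(C_g[x]_{\nu,[0,t]}\big)^{1/\nu}\Big\}\,\max\{\|\eta\|_{\beta_0},M\},\qquad T\le t\le2T.
\end{equation}
To prove \eqref{key} we subtract the Young integral from $y$. The difference is $C^1$ and is controlled by a scalar differential inequality, and the integral is controlled by a doubling argument on a uniform grid. Iterating \eqref{key} produces the supremum of an ergodic integral, so one application of Birkhoff's theorem gives a tempered absorbing ball. This ball is compact because $\nu>\beta_0$. The argument has no stopping times, Young convolutions, discrete Gronwall lemma or random series. It also lowers the required moment of the noise and gives a formula for the threshold on $C_g$. The other results of \cite{CDH}, on singleton attractors and on bounded $g$, follow in a few lines (Corollary~\ref{single} and Theorem~\ref{bounded}).

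Several ingredients are borrowed. Subtracting the noise is the classical device for additive noise, see e.g.\ \cite{CF}, and Lemma~\ref{drift} is an input-to-state estimate in the sense of Sontag \cite{Sontag}. Uniform grids give bounds of order $\exp(C[x]_\nu^{1/\nu})$ for equations without delay in Hu and Nualart \cite{HN}, and a related growth bound with delay and stopping times is in \cite{DH18}. Using the decay of the noise-free equation over a fixed time is familiar when $g$ is bounded, see \cite{HO}, \cite[Theorem 4.7]{CDH}, \cite{Duc} and \cite{ZZH}; here we do so for $g$ of linear growth. The absorbing radius is the supremum used by Loynes \cite{Loynes} in queueing theory.

Section~\ref{sec.det} contains the proof of \eqref{key}. Section~\ref{sec.rds} describes the random setting, and the attractor is constructed in Section~\ref{sec.main}. The Appendix collects standard facts, proves a short lemma on temperedness, and discusses the moment condition of \cite{CDH}. No estimate on solutions is quoted from \cite{CDH} or from elsewhere.

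\section{A one-step estimate for solutions of the deterministic delay equation}\label{sec.det}

We write $\|\cdot\|_{\infty,J}$ for the supremum norm and $[\,\cdot\,]_{\alpha,J}$ for the $\alpha$-H\"older seminorm on an interval $J$, and $a\vee b:=\max\{a,b\}$. For $\xi\in\cC_r$ put
\[
\|\xi\|_\infty:=\|\xi\|_{\infty,[-r,0]},\qquad \|\xi\|_\alpha:=\|\xi\|_\infty+r^\alpha[\xi]_{\alpha,[-r,0]}.
\]
Then $\|\xi\|_{\beta_0}\le\|\xi\|_\nu$. In this section ${\bf H_1}$--${\bf H_3}$ hold and
\[
\lambda_0:=\lambda-C_AC_fe^{\lambda r}>0.
\]
As $C_g$ is only an upper bound, we may take $C_g>0$. The letters $c,C,C_0,\kappa$ denote positive constants which depend only on $A,C_A,\lambda,C_f,r,\nu,\beta_0$, and $C$ may change from line to line.

Fix $\eta\in S$ and a locally $\nu$-H\"older path $x$. By \cite[Theorem 1]{DH18}, the equation
\begin{equation}\label{YDDE}
dy(t)=[Ay(t)+f(y_t)]\,dt+g(y_t)\,dx(t),\qquad y_0=\eta,
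\end{equation}
has a unique solution which is $\beta_0$-H\"older on every interval $[-r,t]$. We decompose it as
\[
y=z+I,\qquad I(t):=\int_0^tg(y_s)\,dx(s)\ \text{ for }t\ge0,\qquad I:=0\ \text{ on }[-r,0].
\]
Thus $z_0=\eta$, and $z$ is $C^1$ on $[0,\infty)$ with $z'(t)=Ay(t)+f(y_t)$. Since $g$ is $C_g$-Lipschitz and $\|y_u-y_s\|_\infty\le|u-s|^{\beta_0}[y]_{\beta_0,[-r,b]}$ for $s,u\in[0,b]$, the Young--Lo\`eve estimate \eqref{YL} gives, for $0\le a<b$,
\begin{equation}\label{young}
[I]_{\nu,[a,b]}\le[x]_{\nu,[a,b]}\Big(\|g(0)\|+C_g\|y\|_{\infty,[-r,b]}+KC_g(b-a)^{\beta_0}[y]_{\beta_0,[-r,b]}\Big)<\infty.
\end{equation}
We first bound $z$ in terms of $I$.

\begin{lemma}\label{drift}
There is $c\ge1$ such that for all $t\ge0$
\[
\|z(t)\|\vee r\|z'(t)\|\le c\Big(e^{-\lambda_0t}\|\eta\|_\infty+\|f(0)\|+\|I\|_{\infty,[0,t]}\Big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $q:=\|f(0)\|+(\|A\|+C_f)\|I\|_{\infty,[0,t]}$. For $s\in[0,t]$ we have
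\begin{equation}\label{ode}
\|z'(s)-Az(s)\|\le C_f\|z_s\|_\infty+q,
\end{equation}
so the classical variation of constants formula yields
\[
\|z(s)\|\le w(s):=C_Ae^{-\lambda s}\|\eta\|_\infty+C_A\int_0^se^{-\lambda(s-u)}\big(C_f\|z_u\|_\infty+q\big)\,du.
\]
The function $e^{\lambda s}w(s)$ is nondecreasing and at least $\|\eta\|_\infty$, whence $\|z_s\|_\infty\le e^{\lambda r}w(s)$. Therefore
\[
w'(s)=-\lambda w(s)+C_AC_f\|z_s\|_\infty+C_Aq\le-\lambda_0w(s)+C_Aq.
\]
It follows that $\|z_t\|_\infty\le e^{\lambda r}w(t)\le C_Ae^{\lambda r}\big(e^{-\lambda_0t}\|\eta\|_\infty+q/\lambda_0\big)$. The bound for $z'(t)$ now comes from \eqref{ode}.
\end{proof}

Fix the least positive multiple $T$ of $r$ such that $18c\,e^{-\lambda_0(T-r)}\le1$. For the rest of this section let $t\in[T,2T]$, and put
\begin{equation}\label{notation}
M:=18c\|f(0)\|+\frac{\|g(0)\|}{C_g},\qquad N:=\|\eta\|_{\beta_0}\vee M,\qquad \sigma:=C_g[x]_{\nu,[0,t]}.
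\end{equation}

\begin{lemma}\label{noise}
We have $[I]_{\nu,[0,t]}\le C\sigma e^{C\sigma^{1/\nu}}N$.
\end{lemma}

\begin{proof}
Cut $[0,t]$ into $n$ consecutive intervals $\Delta_1,\dots,\Delta_n$ of length $h=t/n$, and put
\[
a_k:=[I]_{\nu,\Delta_k},\qquad J_0:=N,\qquad J_k:=N+h^\nu(a_1+\dots+a_k).
\]
Both the oscillation of $I$ on $\Delta_j$ and $h^{\beta_0}[I]_{\beta_0,\Delta_j}$ are at most $h^\nu a_j$. Summing over $j\le k$ gives
\[
\|I\|_{\infty,[-r,kh]}+h^{\beta_0}[I]_{\beta_0,[-r,kh]}\le2J_k.
\]
By Lemma~\ref{drift}, $z$ and $z'$ are then bounded by $CJ_k$ on $[0,kh]$. On $[-r,0]$ we have $z=\eta$, and $\|\eta\|_{\beta_0}\le J_k$. Since $y=z+I$ and $h\le kh\le2T$, we obtain
\begin{equation}\label{ybound}
\|y\|_{\infty,[-r,kh]}+h^{\beta_0}[y]_{\beta_0,[-r,kh]}\le CJ_k.
\end{equation}
Insert this and $\|g(0)\|\le C_gJ_k$ into \eqref{young} on $\Delta_k$. The result is $a_k\le C_0\sigma J_k$, where $C_0$ does not depend on $n$ or $k$.

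Now choose $n:=1+\lfloor2T(2C_0\sigma)^{1/\nu}\rfloor$, so that $C_0\sigma h^\nu\le\frac12$. Then $J_k=J_{k-1}+h^\nu a_k\le J_{k-1}+\frac12J_k$. Hence $J_k\le2^kN$, and
\[
[I]_{\nu,[0,t]}\le a_1+\dots+a_n\le C_0\sigma\,2^{n+1}N\le C\sigma e^{C\sigma^{1/\nu}}N.\qedhere
\]
\end{proof}

Adding the two bounds gives \eqref{key}.

\begin{proposition}\label{step}
There is $\kappa>0$ such that $\|y_t\|_\nu\le e^{-1+\kappa\sigma^{1/\nu}}N$ for all $t\in[T,2T]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{drift} and the choice of $T$ and $M$,
\[
\|z_t\|_\nu\le\|z\|_{\infty,[t-r,t]}+r\|z'\|_{\infty,[t-r,t]}\le\tfrac29N+2c\|I\|_{\infty,[0,t]}.
\]
As $I(0)=0$, both $\|I\|_{\infty,[0,t]}$ and $\|I_t\|_\nu$ are at most $C[I]_{\nu,[0,t]}$. So Lemma~\ref{noise} gives
\[
\|y_t\|_\nu\le\Big(\tfrac29+C\sigma e^{C\sigma^{1/\nu}}\Big)N\le\Big(\tfrac29+\tfrac19e^{\kappa\sigma^{1/\nu}}\Big)N\le\tfrac13e^{\kappa\sigma^{1/\nu}}N,
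\]
where the second inequality uses $u\le\exp(u^{1/\nu})$ with $u=9C\sigma$. Finally, $\frac13<e^{-1}$.
\end{proof}

\section{The generated random dynamical system}\label{sec.rds}

As in \cite{CDH}, we realize $Z$ on its canonical space. Thus $\Omega$ is the space of paths $x:\R\to\R^m$ which are locally in $\cC^{0,\nu}$ and vanish at $0$, $\mathcal F$ is its Borel $\sigma$-algebra, and $\bP$ is the law of $Z$. The shifts $\theta_tx:=x(t+\cdot)-x(t)$ form a measurable flow which preserves $\bP$. Our standing assumptions on the noise are that this flow is ergodic and that
\begin{equation}\label{Gamma}
\Gamma:=\Big(E\,[Z]_{\nu,[-r,r]}^{1/\nu}\Big)^\nu<\infty.
\end{equation}

Let $\varphi(t,x)\eta:=y_t$, where $y$ solves \eqref{YDDE}. Under ${\bf H_2}$ and ${\bf H_3}$ it is known that $\varphi$ is a \emph{continuous random dynamical system} on the separable Banach space $S$; see \cite{DSS} and \cite[Theorems 1 and 3]{DH18}, where the dimension of the noise plays no role. In particular, $\varphi$ is jointly measurable, each map $\varphi(t,x):S\to S$ is continuous, $\varphi(0,x)$ is the identity, and
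\[
\varphi(t+s,x)=\varphi(t,\theta_sx)\circ\varphi(s,x),\qquad s,t\ge0.
\]

\begin{remark}\label{moment}
The proof in \cite{CDH} fixes $\beta\in(\beta_0,\nu)$ and uses a moment of $[Z]_{\nu,[-r,r]}$ of order $1/(\nu-\beta)$. This is more than \eqref{Gamma} requires. In the displayed hypothesis \cite[(3.4)]{CDH}, the seminorm is printed with index $\beta$ in place of $\nu$. We show in the Appendix that Theorem~\ref{main} also covers that literal reading when $\beta+\beta_0>1$, and that the literal reading does not imply the existence of an attractor when $\beta+\beta_0\le1$.
\end{remark}

\section{Random pullback attractors}\label{sec.main}

A family $D=\{D(x)\}_{x\in\Omega}$ of nonempty closed subsets of $S$ is a \emph{random set} if $x\mapsto\dist(\eta,D(x))$ is measurable, for the completion of $\mathcal F$, for every $\eta\in S$. Restricting to closed sets loses nothing, since one may pass to closures. The universe $\cD$ consists of the \emph{tempered} random sets, that is, those with $\sup_{\eta\in D(x)}\|\eta\|_{\beta_0}\le\rho(x)$ for some tempered random variable $\rho$ (see the Appendix). As usual, statements about random sets are understood on a $\theta$-invariant set of full measure. We write $\dist(E\,|\,F):=\sup_{\eta\in E}\dist(\eta,F)$.

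\begin{definition}
A compact random set $\cA\in\cD$ is a \emph{random pullback attractor} if $\varphi(t,x)\cA(x)=\cA(\theta_tx)$ for all $t\ge0$ and
\[
\lim_{t\to\infty}\dist\big(\varphi(t,\theta_{-t}x)D(\theta_{-t}x)\,\big|\,\cA(x)\big)=0\qquad\text{for every }D\in\cD.
\]
It is also a \emph{forward attractor} if $\dist(\varphi(t,x)D(x)\,|\,\cA(\theta_tx))\to0$ for every $D\in\cD$.
\end{definition}

We use the same classical existence criterion as \cite{CDH}.

\begin{proposition}[{\cite[Theorem 3.5]{FS}}]\label{criterion}
Let $\varphi$ be a continuous random dynamical system on $S$. Suppose that a compact random set $\cB\in\cD$ is absorbing, in the sense that for every $D\in\cD$ one has $\varphi(t,\theta_{-t}x)D(\theta_{-t}x)\subset\cB(x)$ for all $t\ge t_0(x,D)$. Then $\varphi$ has a unique random pullback attractor $\cA\in\cD$, and $\cA(x)\subset\cB(x)$.
\end{proposition}

We come to the main theorem, which contains \cite[Theorem 4.5]{CDH}.

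\begin{theorem}\label{main}
Let the noise be as in Section~\ref{sec.rds}, let ${\bf H_1}$--${\bf H_3}$ hold, and suppose that
\[
C_AC_f<\lambda e^{-\lambda r}.
\]
With $T$ and $\kappa$ from Section~\ref{sec.det}, put
\[
\eps:=\frac{r}{2T(2\kappa)^\nu\,\Gamma}\in(0,\infty].
\]
If $C_g<\eps$, then the random dynamical system of \eqref{SDDE} has a unique random pullback attractor $\cA$. Moreover, $\cA(x)\subset\cC^\nu([-r,0],\R^d)\subset\cC^\beta([-r,0],\R^d)$ for every $\beta\in(\beta_0,\nu)$.
\end{theorem}

\begin{proof}
Define
\[
\ell(x):=\frac1T\Big(\kappa\big(C_g[x]_{\nu,[-2T,2T]}\big)^{1/\nu}-\frac12\Big),\qquad W(t):=\int_0^t\ell(\theta_sx)\,ds,\quad t\in\R.
\]
The interval $[-2T,2T]$ is a union of $2T/r$ translates of $[-r,r]$. By stationarity and Minkowski's inequality, $T\,E\ell\le\kappa(2TC_g\Gamma/r)^{1/\nu}-\frac12$. Since $C_g<\eps$, we get $\gamma:=-E\ell>0$. By Lemma~\ref{tempered},
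\begin{equation}\label{birkhoff}
W(t)=-\gamma t+o(|t|)\ \text{ as }t\to\pm\infty,\qquad\text{and}\qquad R(x):=\sup_{s\le0}e^{-W(s)}\ \text{ is tempered.}
\end{equation}

Let $T\le b-a\le2T$. For every $s\in[a,b]$ we have $[x]_{\nu,[a,b]}\le[\theta_sx]_{\nu,[-2T,2T]}$. Integrating over $s$ shows that $W(b)-W(a)\ge\kappa(C_g[x]_{\nu,[a,b]})^{1/\nu}-1$. Hence Proposition~\ref{step}, applied to the path $\theta_ax$, gives
\begin{equation}\label{iterate}
e^{-W(b)}\|\varphi(b-a,\theta_ax)\eta\|_\nu\le\max\Big\{e^{-W(a)}\|\eta\|_{\beta_0},\ M\sup_{a\le s\le b}e^{-W(s)}\Big\},\qquad\eta\in S.
\end{equation}
If \eqref{iterate} holds for two adjacent intervals, then it holds for their union, by the cocycle property and $\|\cdot\|_{\beta_0}\le\|\cdot\|_\nu$. Any interval of length at least $T$ can be cut into pieces with lengths in $[T,2T]$. So \eqref{iterate} holds whenever $b-a\ge T$.

Let $D\in\cD$ have tempered radius $\rho$. Taking $[a,b]=[-t,0]$ with $t\ge T$, we find
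\[
\|\varphi(t,\theta_{-t}x)\eta\|_\nu\le\max\big\{e^{-W(-t)}\rho(\theta_{-t}x),\ MR(x)\big\},\qquad\eta\in D(\theta_{-t}x).
\]
The first term tends to $0$ by \eqref{birkhoff}. Therefore the tempered set
\[
\cB(x):=\{\eta\in S:\ \|\eta\|_\nu\le1+MR(x)\}
\]
is absorbing. It is a random multiple of the closed unit ball of $\cC^\nu([-r,0],\R^d)$, which is compact in $S$. So $\cB$ is a compact random set, and Proposition~\ref{criterion} finishes the proof.
\end{proof}

The same estimates give the remaining results of \cite{CDH}. The first statement corresponds to Corollary 4.6 and Theorem 4.8 there.

\begin{corollary}\label{single}
In the situation of Theorem~\ref{main}, with $C_g<\eps$, suppose that $f(0)$ and $g(0)$ vanish, or that $g$ is affine. Then $\cA(x)$ is a single point, equal to $0$ in the first case, and $\cA$ is also a forward attractor.
\end{corollary}

\begin{proof}
In the first case $M=0$ and $0$ is a fixed point. So for $b-a\ge T$ and $\eta'=0$, \eqref{iterate} reads
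\begin{equation}\label{contract}
\|\varphi(b-a,\theta_ax)\eta-\varphi(b-a,\theta_ax)\eta'\|_\nu\le e^{W(b)-W(a)}\|\eta-\eta'\|_{\beta_0}.
\end{equation}
If $g$ is affine, the difference $y$ of two solutions satisfies \eqref{YDDE} with $g-g(0)$ in place of $g$, and with $f(y_t)$ replaced by a continuous function of $t$ of norm at most $C_f\|y_t\|_\infty$. Section~\ref{sec.det} uses only such a growth bound on $f$. It therefore applies with $M=0$, and \eqref{contract} holds for all $\eta,\eta'\in S$.

In both cases, take $[a,b]=[-t,0]$ in \eqref{contract} and let $t\to\infty$. By \eqref{birkhoff}, the invariant tempered set $\cA$ reduces to a point. The choice $[a,b]=[0,t]$ and $\eta'\in\cA(x)$ gives forward attraction.
\end{proof}

The next statement corresponds to \cite[Theorem 4.7]{CDH}. As there and in \cite{HO}, boundedness of $g$ is used to gain a power less than one.

\begin{theorem}\label{bounded}
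If $g$ is bounded, then Theorem~\ref{main} holds without the condition $C_g<\eps$.
\end{theorem}

\begin{proof}
Choose $\mu\in(0,1)$ with $\mu\beta_0+\nu>1$. In place of \eqref{notation}, take any $M\ge1+18c\|f(0)\|$ and put $N:=\|\eta\|_{\beta_0}\vee M$ and $\sigma:=M^{\mu-1}[x]_{\nu,[0,t]}$. Constants may now depend on $g$ and $\mu$, but not on $M$. Let $Q:=[I]_{\nu,[0,t]}/N$.

Being bounded and Lipschitz, $g$ is $\mu$-H\"older. The proof of \eqref{ybound} with $n=1$ is unchanged, and it gives $[g(y_\cdot)]_{\mu\beta_0,[0,t]}\le CN^\mu(1+Q)^\mu$. Since $N\ge M\ge1$, \eqref{YL} yields $Q\le C\sigma(1+Q)^\mu$. Hence $(1+Q)^{1-\mu}\le1+C\sigma$, and
\[
Q\le C\sigma(1+C\sigma)^{\mu/(1-\mu)}\le C\sigma e^{C\sigma^{1/\nu}}.
\]
This is Lemma~\ref{noise} with $M^{\mu-1}$ in the role of $C_g$. The proofs of Proposition~\ref{step} and Theorem~\ref{main} now apply, with $\kappa$ and $\eps$ independent of $M$. It remains to choose $M$ so large that $M^{\mu-1}<\eps$.
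\end{proof}

\section{Appendix}

\subsection*{H\"older spaces and Young integrals}

For $0<\alpha\le1$, the space $\cC^\alpha([a,b],\R^d)$ consists of the functions $v$ with
\[
[v]_{\alpha,[a,b]}:=\sup_{a\le s<t\le b}\frac{\|v(t)-v(s)\|}{(t-s)^\alpha}<\infty.
\]
This seminorm is subadditive over adjacent intervals. The closure of the smooth functions in $\cC^\alpha$ is the separable Banach space $\cC^{0,\alpha}$. If $\alpha<\nu$, then closed balls of $\cC^\nu$ are compact subsets of $\cC^{0,\alpha}$ \cite[Chapter 5]{FV}.

If $v\in\cC^\alpha$ and $x\in\cC^\nu$ with $\alpha+\nu>1$, then the Young integral $\int v\,dx$ exists \cite{Young}. By the Young--Lo\`eve estimate \cite[Theorem 6.8]{FV}, there is a constant $K$, depending only on $\alpha+\nu$, such that
\begin{equation}\label{YL}
\Big\|\int_s^tv\,dx\Big\|\le(t-s)^\nu[x]_{\nu,[s,t]}\Big(\|v(s)\|+K(t-s)^\alpha[v]_{\alpha,[s,t]}\Big).
\end{equation}

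\subsection*{Tempered variables}

A finite random variable $\rho\ge0$ is \emph{tempered} if, almost surely, $\log^+\rho(\theta_tx)=o(|t|)$ as $t\to\pm\infty$.

\begin{lemma}\label{tempered}
Let $\ell\in L^1(\bP)$ with $E\ell=-\gamma<0$, and let $W(t):=\int_0^t\ell(\theta_sx)\,ds$. On an invariant set of full measure, $W(t)=-\gamma t+o(|t|)$ as $t\to\pm\infty$, and $R(x):=\sup_{s\le0}e^{-W(s)}$ is finite and tempered.
\end{lemma}

\begin{proof}
The first assertion is Birkhoff's theorem for the ergodic flow $\theta$ and its time reversal. As $W$ is continuous, $R$ is measurable, and for each $\delta\in(0,\gamma)$ there is $c_\delta(x)<\infty$ with $|W(s)+\gamma s|\le\delta|s|+c_\delta(x)$ for all $s\in\R$. Consequently, for every $t\in\R$,
\[
0\le\log R(\theta_tx)=\sup_{u\ge0}\big(W(t)-W(t-u)\big)\le\sup_{u\ge0}\big(-\gamma u+\delta(2|t|+u)\big)+2c_\delta(x)=2\delta|t|+2c_\delta(x).
\]
Since $\delta$ is arbitrarily small, the lemma follows.
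\end{proof}

\subsection*{The moment condition}

This subsection justifies Remark~\ref{moment} and is not used in any proof above. Let $\beta\in(\beta_0,\nu)$, and replace \eqref{Gamma} by the assumption $E[Z]_{\beta,[-r,r]}^{1/(\nu-\beta)}<\infty$.

If $\beta+\beta_0>1$, then $\beta>\frac12$ and $1/\beta<2<1/(\nu-\beta)$. So Theorem~\ref{main} applies with $\beta$ in place of $\nu$, and it gives an attractor in $\cC^\beta$, as stated in \cite{CDH}.

If $\beta+\beta_0\le1$, there may be no attractor, however small $C_g>0$ is. Take $d=2$, $m=r=1$, $A=-\mathrm{Id}$, $f=0$ and $g(\xi)=(0,C_g\xi^1(-1))$. On $[0,1]$ put
\[
u_n(s):=\sum_{k=1}^n2^{-k\beta_0}\sin(2^k\pi s),\qquad v_n(s):=\sum_{k=1}^n2^{-k\beta}\big(1-\cos(2^k\pi s)\big).
\]
Splitting the sums at $2^k|t-s|=1$ shows that $(u_n)$ is bounded in $\cC^{\beta_0}$ and $(v_n)$ is bounded in $\cC^\beta$. By orthogonality, $\int_0^1u_n\,dv_n=\frac\pi2\sum_{k=1}^n2^{k(1-\beta-\beta_0)}\ge n$.

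Let $(n_j)_{j\in\mathbb Z}$ be independent, identically distributed positive integers with $E\log n_0=\infty$. Let $U$ be independent of them and uniform on $[0,1)$. Put $v(j+s):=v_{n_j}(s)$ for $s\in[0,1]$, and $Z(t):=v(t+U)-v(U)$. This process has $C^1$ paths, and $[Z]_{\beta,[-1,1]}$ is bounded by a constant. Its law is invariant and ergodic under $\theta$, because it is a factor of the suspension flow of a Bernoulli shift.

The initial functions $\eta_n(s-1):=(n^{-1/2}e^{-s}u_n(s),0)$ tend to $0$ in $S$, so together with $0$ they form a compact deterministic set. They satisfy $\eta_n(0)=0$, so the first component of the solution vanishes at positive times. For $j\ge1$, $t=j+U$ and $n=n_{-j}$, the second component of $(\varphi(t,\theta_{-t}Z)\eta_n)(0)$ therefore equals
\[
C_ge^{-t}n^{-1/2}\int_0^1u_n\,dv_n\ge C_ge^{-j-1}n_{-j}^{1/2}.
\]
By the Borel--Cantelli lemma, almost surely $n_{-j}>e^{4j}$ for infinitely many $j$. So no compact random set attracts these initial functions in the pullback sense.

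\end{document}
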